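\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{prop}{\bfseries Proposition}
\newtheorem{lem}{\bfseries Lemma}
\newtheorem{thm}{\bfseries Theorem}
\newcommand{\dil}[2]{\left\langle #1 \right\rangle_{\! #2}}
\def\SX{{\mathsf X}}
\def\SY{{\mathsf Y}}
\def\SZ{{\mathsf Z}}
\def\SF{{\mathsf F}}
\def\SR{{\mathsf R}}
\def\SK{{\mathsf K}}
\def\bl{{\boldsymbol\lambda}}
\def\bmu{{\boldsymbol\mu}}
\def\bnu{{\boldsymbol\nu}}
\begin{document}

\begin{center}
{\Large\sc
Tetrahedron equation, exchange relations,\\[1mm]
and quantum exponential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{2mm}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bytsko and
Volkov on solutions to the tetrahedron equation built from one or two
quantum dilogarithms. The two factors of the equation that share the
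first index are merged by the addition formula for the quantum
exponential. What remains is a linear relation, which can be read off
from the exchange relations for a single factor. The pentagon identity,
the four-term identity, and the tetrahedron equation for the monomial
part are not needed.
\end{abstract}

\section{Introduction}

Throughout, the ground field is $\mathbb C$, and $q$ is a non-zero
number with $|q|\neq 1$.

We write
\begin{equation}\label{def}
 \dil{t}{q}=\sum_{n\geq 0}\frac{(-t)^n}{(1-q)\cdots(1-q^n)}
\end{equation}
for the {\em quantum exponential}. A comparison of coefficients shows
that
\begin{equation}\label{fun}
 \dil{q\,t}{q}=(1+t)\,\dil{t}{q}\,,
\end{equation}
and that no other series with constant term $1$ has this property.
Besides (\ref{fun}), we will need only Sch\"utzenberger's addition
formula \cite{Sch}.

\begin{lem}\label{add}
If $\SY\SX=q\,\SX\SY$ and $t$ is a central formal variable, then
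\begin{equation}\label{addf}
 \dil{t\,\SX}{q}\dil{t\,\SY}{q}=\dil{t\,(\SX+\SY)}{q}\,.
\end{equation}
\end{lem}

The series (\ref{def}) is also called the {\em quantum dilogarithm}, on
account of the pentagon identity
$\dil{\SX}{q}\dil{\SX\SY}{q}\dil{\SY}{q}=\dil{\SY}{q}\dil{\SX}{q}$,
see \cite{FK,FV,Vo}. If, moreover, $\SX\SZ=q\,\SZ\SX$ and
$\SZ\SY=q\,\SY\SZ$, two applications of the pentagon identity give
\cite{Se,KV}
\begin{equation}\label{four}
 \dil{\SX}{q}\dil{\SX\SY}{q}\dil{\SZ}{q}\dil{\SY}{q}
 =\dil{\SZ}{q}\dil{\SZ\SX}{q}\dil{\SY}{q}\dil{\SX}{q}\,.
\end{equation}
We quote these two identities for comparison only.

Our subject is Zamolodchikov's {\em tetrahedron equation} \cite{Za},
taken with parameters as in \cite{BV2}:
\begin{equation}\label{TE}
 R_{123}(\lambda)\,R_{145}(\lambda\mu)\,R_{246}(\nu)\,R_{356}(\mu)
 =R_{356}(\nu)\,R_{246}(\mu)\,R_{145}(\lambda\nu)\,R_{123}(\lambda)\,.
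\end{equation}
One way to prove an equation of this type, used by Kapranov and
Voevodsky \cite{KaV}, is to identify both sides with an intertwiner of
irreducible representations. Another is to reduce it to pentagon
relations \cite{Ma,KS}. Solutions that consist of a monomial involution
$\SF$ and one quantum dilogarithm were obtained in \cite{Se,KV,BV1}.
More recently, related solutions have been derived from periodicities
of quantum cluster algebras \cite{IKT} and from the five-term
identity \cite{BKMS}.

Bytsko and Volkov \cite{BV2} extended the solutions of \cite{Se,KV,BV1}
to a family in which a second quantum dilogarithm is allowed. Let us
outline their proof. First, the four involutions on each side of
(\ref{TE}) are pulled to the left and cancelled, by means of the
tetrahedron equation for $\SF$, which is a separate computation. Next,
one finds the eight transformed arguments for each dilogarithm, and the
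multiplicative and commutation relations between them. The outcome is
then recognized as one or two copies of (\ref{four}), which rests in
turn on the pentagon identity.

The purpose of this article is to prove their theorem, in full
generality, without these steps (see Theorem~\ref{main}). Our model is
Drinfeld's derivation of the Yang--Baxter equation in a quasi-triangular
Hopf algebra \cite{Dri}. There two of the three $R$-matrices are merged
into a coproduct, and the third one reverses this coproduct. Here
$R_{123}R_{145}$ is merged by (\ref{addf}) into the quantum exponential
of a sum of two monomials, and so is $R_{145}R_{123}$. It is then enough
to check that $R_{246}R_{356}$ carries one sum into the other. This
takes three exchange relations for a single $R$, and a second
dilogarithm does not alter them. (Kashaev and Volkov \cite{KV} went in
the opposite direction, from the tetrahedron equation to universal
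$R$-matrices.)

The exchange relations are essentially those of
\cite[Proposition~1]{BV2}. We derive them directly, which also gives the
other theorem of that paper (see Theorem~\ref{int}). The contribution of
the present article is the passage from these relations to (\ref{TE}).
No result of the cited works is assumed. The proofs are collected in the
Appendix.

\section{A $q$--Weyl algebra with an involution}

Let ${\mathcal W}_n$ be the algebra with invertible generators
$a_i,b_i$, $1\leq i\leq n$, in which $a_ib_i=q\,b_ia_i$ and all other
pairs of generators commute. The monomials $a^ub^v$, where
$u,v\in{\mathbb Z}^n$, form a basis, and
\begin{equation}\label{rule}
 (a^ub^v)(a^{u'}b^{v'})=q^{\,u\cdot v'-u'\cdot v}\,
 (a^{u'}b^{v'})(a^ub^v)\,.
\end{equation}
A matrix $\sigma\in GL_n({\mathbb Z})$ acts on ${\mathcal W}_n$ by the
automorphism $\sigma[a^ub^v]=a^{\sigma^*u}b^{\sigma v}$, where
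$\sigma^*$ is the inverse transpose. We work in the crossed product
${\mathcal A}_n$. It has the basis $\sigma a^ub^v$, and
$\sigma\,\xi=\sigma[\xi]\,\sigma$ for $\xi\in{\mathcal W}_n$. Note that
an equality in $GL_n({\mathbb Z})$ needs to be checked only on the $b$'s.

Let $\SF\in GL_3({\mathbb Z})$ be the involution given by
\begin{equation}\label{F}
\begin{aligned}
 \SF[b_1]&=b_1b_2b_3^{-1}, &\qquad \SF[b_2]&=b_3\,, &\qquad
 \SF[b_3]&=b_2\,,\\
 \SF[a_1]&=a_1\,, & \SF[a_2]&=a_1a_3\,, & \SF[a_3]&=a_1^{-1}a_2\,.
\end{aligned}
\end{equation}
It fixes $b_1b_2$ and exchanges $a_2$ with $a_1a_3$. A subscript $ijk$
denotes the embedding of ${\mathcal A}_3$ in ${\mathcal A}_6$ that
replaces the labels $1,2,3$ by $i,j,k$.

To a triple $p=(\alpha,\beta,\delta)\in{\mathbb Z}^3$ we attach the
monomial and the number
\begin{equation}\label{x}
 x=x(p)=b_1^{\beta}a_1^{\alpha}\,a_2^{-\alpha}\,a_3^{\delta}b_3^{-\beta}
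 =q^{-\alpha\beta}a_1^{\alpha}a_2^{-\alpha}a_3^{\delta}
   b_1^{\beta}b_3^{-\beta},\qquad
 Q=q^{-(\alpha+\delta)\beta}.
\end{equation}
A hat will mark the same objects for a second triple
$\hat p=(\hat\alpha,\hat\beta,\hat\delta)$. We call the pair
$(p,\hat p)$ {\em admissible} if $Q\neq1$, $\hat Q\neq 1$, and
\begin{equation}\label{adm}
 \alpha\hat\beta+\hat\delta\beta=0\,,\qquad
 \hat\alpha\beta+\delta\hat\beta=0\,.
\end{equation}
This notion is symmetric in $p$ and $\hat p$. Every $p$ with $Q\neq 1$
has an admissible partner, for instance $\hat p=(-\delta,\beta,-\alpha)$.
For an admissible pair we have
\begin{equation}\label{ind}
 x\,\hat x=\hat x\,x\,,\qquad
 \alpha\hat\beta-\hat\alpha\beta=(\alpha+\delta)\hat\beta\neq0\,.
\end{equation}
Indeed, the exponent of $q$ in (\ref{rule}) for $x$ and $\hat x$ is the
difference of the two expressions in (\ref{adm}).

We compute with $\lambda,\mu,\nu$ and $\hat\lambda,\hat\mu,\hat\nu$ as
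central formal variables. An identity so obtained can be evaluated at
numbers, as an equality of formal sums of basis elements, provided that
each basis element occurs in finitely many terms. For a series in $x$
and $\hat x$ this is clear from (\ref{ind}). For the two sides of
(\ref{TE}) it is checked in the proof of Theorem~\ref{main}.

\section{Main construction}

\begin{lem}\label{exch}
Let $(p,\hat p)$ be admissible, let $f\in{\mathbb C}[[t]]$ be arbitrary,
and put $\SR=\SF\,\dil{\lambda x}{Q}f(\hat\lambda\hat x)$. Then
\begin{gather}
\label{e0}
 a_2\,\SR=\SR\,a_1a_3\,,\qquad
 \SR\,a_2=a_1a_3\,\SR\,,\qquad
 \SR\,b_1b_2=b_1b_2\,\SR\,,\\[1mm]
\label{e1}
 a_1^{-\alpha}b_2^{\beta}\ \SR=\SR\,
 \bigl(a_1^{-\alpha}b_3^{\beta}
 +\lambda\,b_1^{\beta}a_2^{-\alpha}a_3^{\delta}\bigr)\,,\\[1mm]
\label{e2}
 \SR\ a_1^{\delta}b_2^{\beta}=
 \bigl(a_1^{\delta}b_3^{\beta}
 +\lambda\,b_1^{\beta}a_2^{\delta}a_3^{-\alpha}\bigr)\,\SR\,.
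\end{gather}
\end{lem}

The series $f$ does not enter these relations. The reason is that
conditions (\ref{adm}) say precisely that $\hat x$ commutes with
$a_1^{-\alpha}b_3^\beta$ and with $a_1^\delta b_2^\beta$.

For $\beta=1$, the relations of Lemma~\ref{exch} can be assembled into a
matrix equation. Let $r,s\in{\mathbb Z}$, $r\neq-1$, and put
$c_1=a_2^sa_3^sb_1$, $c_2=a_1^sb_2$, $c_3=a_1^sb_3$. With
$D=\mathrm{diag}(1,\lambda,1)$ and
\begin{equation}
 B^{(1)}_i=\begin{pmatrix}a_i&c_i&0\\0&a_i^{-r}&0\\0&0&1\end{pmatrix},
 \qquad
 B^{(2)}_i=\begin{pmatrix}1&0&0\\0&a_i&c_i\\0&0&a_i^{-r}\end{pmatrix},
\end{equation}
the matrices of \cite{BV2} are, up to a common scalar,
$T_s=B^{(1)}_1B^{(2)}_2D\,B^{(1)}_3$ and
$\tilde T_s=B^{(2)}_3D\,B^{(1)}_2B^{(2)}_1$. Put also
\begin{equation}
 w=a_1^{r-s}a_2^{s-r}b_1b_3^{-1}a_3^{s+1},\qquad
 \tilde w=a_3^{s-r}b_1b_3^{-1}a_1^{-s-1}a_2^{s+1}.
\end{equation}

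\begin{thm}[{\cite[Theorem~1]{BV2}}]\label{int}
For every $f\in{\mathbb C}[[t]]$, the element
\begin{equation}\label{Rint}
 \SR=\SF\,f(w)\dil{\lambda\tilde w}{q^{r+1}}
 =f(\tilde w)\dil{\lambda w}{q^{r+1}}\SF
\end{equation}
satisfies $\SR\,T_s=\tilde T_s\,\SR$.
\end{thm}

\section{The tetrahedron equation}

Fix an admissible pair. Write $\bl=(\lambda,\hat\lambda)$,
$\bmu=(\mu,\hat\mu)$, $\bnu=(\nu,\hat\nu)$, multiply such pairs
componentwise, and set
\begin{equation}\label{R}
 \SR(\bl)=\SF\,\dil{\lambda x}{Q}\dil{\hat\lambda\hat x}{\hat Q}\,.
\end{equation}
Lemma~\ref{exch} applies to (\ref{R}) both as it stands and with hatted
and unhatted objects interchanged. We introduce
\begin{equation}\label{yz}
 y=\SF_{145}[x_{123}]=b_4^\beta b_5^{-\beta}\,x_{123}\,,\qquad
 z=\SF_{123}[x_{145}]=b_2^\beta b_3^{-\beta}\,x_{145}\,,
\end{equation}
\begin{equation}\label{UV}
 \Phi=\SF_{123}\SF_{145}\,,\qquad
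 U=y+\mu\,x_{145}\,,\qquad V=x_{123}+\nu\,z\,,
\end{equation}
and the hatted versions of $y,z,U,V$. The first step is to merge the two
factors that carry the label~$1$.

\begin{prop}\label{merge}
$\SF_{123}$ and $\SF_{145}$ commute, and
\begin{align}
\label{m1}
 \SR_{123}(\bl)\,\SR_{145}(\bl\bmu)
 &=\Phi\,\dil{\lambda U}{Q}\dil{\hat\lambda\hat U}{\hat Q}\,,\\
\label{m2}
 \SR_{145}(\bl\bnu)\,\SR_{123}(\bl)
 &=\Phi\,\dil{\lambda V}{Q}\dil{\hat\lambda\hat V}{\hat Q}\,.
\end{align}
\end{prop}

The second step is to move $\Phi$, $U$, and $\hat U$ through the other
two factors.

\begin{prop}\label{move}
For $\SK=\SR_{246}(\bnu)\,\SR_{356}(\bmu)$ we have
\begin{gather}
\label{k1}
 \Phi\,\SK=\SR_{356}(\bnu)\,\SR_{246}(\bmu)\,\Phi\,,\\
\label{k2}
 U\,\SK=\SK\,V\,,\qquad \hat U\,\SK=\SK\,\hat V\,.
\end{gather}
\end{prop}

Relations (\ref{k2}) extend at once to power series in $U$ and $\hat U$.
Therefore
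\begin{equation}\label{chain}
\begin{aligned}
 \SR_{123}(\bl)\,\SR_{145}(\bl\bmu)\,\SR_{246}(\bnu)\,\SR_{356}(\bmu)
 &=\Phi\,\dil{\lambda U}{Q}\dil{\hat\lambda\hat U}{\hat Q}\SK\\
 &=\Phi\,\SK\,\dil{\lambda V}{Q}\dil{\hat\lambda\hat V}{\hat Q}\\
 &=\SR_{356}(\bnu)\,\SR_{246}(\bmu)\,\SR_{145}(\bl\bnu)\,\SR_{123}(\bl)\,.
\end{aligned}
\end{equation}
This is the tetrahedron equation for (\ref{R}). The main theorem of
\cite{BV2} is obtained from it by a substitution.

\begin{thm}[{\cite[Theorem~2]{BV2}}]\label{main}
Let $m,\hat m$ be positive integers, let $k,l\in{\mathbb Z}$, and put
\begin{equation}\label{gf}
 g_\lambda(t)=\dil{Q^{\frac{m(m-1)}{2}}\lambda^k\,t^m}{Q^{m^2}},\qquad
 f_\lambda(t)=\dil{\hat Q^{\frac{\hat m(\hat m-1)}{2}}\lambda^l\,
   t^{\hat m}}{\hat Q^{\hat m^2}}.
\end{equation}
(i) If $Q\neq1$, then $R(\lambda)=\SF\,g_\lambda(x)$
satisfies~(\ref{TE}).\\
(ii) If $(p,\hat p)$ is admissible, then
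$R(\lambda)=\SF\,g_\lambda(x)\,f_\lambda(\hat x)$ satisfies~(\ref{TE}).\\
Here $\lambda,\mu,\nu$ are arbitrary complex numbers, non-zero if a
negative power occurs in~(\ref{gf}).
\end{thm}

In \cite{BV2}, part (i) is stated for a monomial with six exponents
subject to $\alpha_1+\alpha_2=\beta_2=\beta_1+\beta_3=0$. This is
(\ref{x}) with $p=(\alpha_1,\beta_1,\alpha_3)$. The conditions
$Q,\hat Q\neq1$ are implicit there, since otherwise the series
(\ref{gf}) are undefined.

Let us remark that an attempt to deduce (\ref{TE}) from
Theorem~\ref{int} by uniqueness of intertwiners fails, because the
relevant algebra has a non-scalar center; see the discussion after
Proposition~4 in \cite{BV2}. The argument (\ref{chain}) uses the same
intertwining relations but needs no uniqueness. Note also that the
tetrahedron equation for $\SF$ is now a consequence: it is the constant
term of~(\ref{k1}).

Theorem~\ref{main} gives sufficient conditions. It is also pointed out
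in \cite{BV2} that, for these monomials, the series are forced to be
quantum dilogarithms. For completeness we include this converse, which
plays no part in the proof of Theorem~\ref{main}.

\begin{prop}\label{conv}
Let $(p,\hat p)$ be admissible, and let $g_\lambda,f_\lambda$ be any
power series with constant term $1$ such that
$\SF\,g_\lambda(x)f_\lambda(\hat x)$ satisfies (\ref{TE}) for all
$\lambda,\mu,\nu\in{\mathbb C}^*$. Then either $g_\lambda=1$ for all
$\lambda$, or $g_\lambda$ is given by (\ref{gf}) with a character
$\chi(\lambda)$ of ${\mathbb C}^*$ in place of $\lambda^k$. The same
holds for $f_\lambda$.
\end{prop}

If the coefficients are holomorphic in $\lambda\in{\mathbb C}^*$, then
$\chi(\lambda)=\lambda^k$ for some $k\in\mathbb Z$.

\appendix
\section{Appendix}

\begin{proof}[\bf Proof of Lemma~\ref{add}]
Let $E(t)$ be the left side of (\ref{addf}). By (\ref{fun}) and
$\dil{qt\SX}{q}\SY=\SY\dil{t\SX}{q}$,
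\[
 E(qt)=\dil{qt\SX}{q}(1+t\SY)\dil{t\SY}{q}
 =\bigl(1+t\SX+t\SY\bigr)E(t)\,.
\]
The right side of (\ref{addf}) obeys the same equation. Together with
$E(0)=1$, this equation determines all the coefficients.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{exch}]
Write $\SR=\SF\,G$. By (\ref{rule}), the elements $a_2$, $a_1a_3$,
$b_1b_2$ commute with $x$ and $\hat x$, hence with $G$. So (\ref{e0})
follows from~(\ref{F}).

Put $h=a_1^{-\alpha}b_3^\beta$ and $h'=a_1^\delta b_2^\beta$. For any
triple $\hat p$, rule (\ref{rule}) gives
\[
 h\,\hat x=q^{-\alpha\hat\beta-\hat\delta\beta}\,\hat x\,h\,,\qquad
 \hat x\,h'=q^{-\hat\alpha\beta-\delta\hat\beta}\,h'\,\hat x\,.
\]
Taking $\hat p=p$, we get $hx=Q\,xh$ and $xh'=Q\,h'x$. For the given
$\hat p$, both $h$ and $h'$ commute with $\hat x$. Thus, by (\ref{fun})
and (\ref{ind}),
\[
 h\,G=G\,(h+\lambda\,xh)\,,\qquad G\,h'=(h'+\lambda\,h'x)\,G\,.
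\]
Multiply these equalities by $\SF$ on the left. The first becomes
(\ref{e1}), since $\SF[h]=a_1^{-\alpha}b_2^\beta$ and
$xh=b_1^\beta a_2^{-\alpha}a_3^\delta$. The second becomes (\ref{e2}),
since $\SF[h']=a_1^\delta b_3^\beta$ and
\[
 \SF[h'x]=\SF\bigl[(a_1a_3)^\delta(b_1b_2)^\beta
 (a_1a_2^{-1})^\alpha b_3^{-\beta}\bigr]
 =a_2^\delta(b_1b_2)^\beta a_3^{-\alpha}b_2^{-\beta}
 =b_1^\beta a_2^\delta a_3^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{int}]
Take $p=(-s-1,1,s-r)$ and $\hat p=(r-s,1,s+1)$. This pair is admissible,
and $Q=q^{r+1}$, $\tilde w=x$, $w=Q\,\hat x$. By (\ref{F}) we have
$\SF[\tilde w]=w$, so the two expressions in (\ref{Rint}) agree.
Multiplying the matrices, we find
\begin{align*}
 T_s&=\begin{pmatrix}
 a_1a_3& a_1^{-\alpha}b_3+\lambda\,b_1a_2^{-\alpha}a_3^\delta
   & a_2^s\,b_1b_2\,(a_1a_3)^s\\
 0&\lambda\,a_2(a_1a_3)^{-r}& a_1^\delta b_2\\
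 0&0&a_2^{-r}\end{pmatrix},\\[1mm]
 \tilde T_s&=\begin{pmatrix}
 a_2& a_1^{-\alpha}b_2 & (a_1a_3)^s\,b_1b_2\,a_2^s\\
 0&\lambda\,a_1a_3\,a_2^{-r}
   & a_1^\delta b_3+\lambda\,b_1a_2^\delta a_3^{-\alpha}\\
 0&0&(a_1a_3)^{-r}\end{pmatrix}.
\end{align*}
The entries $(1,2)$ and $(2,3)$ of $\SR\,T_s=\tilde T_s\,\SR$ are
(\ref{e1}) and (\ref{e2}). The others follow from~(\ref{e0}).
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{merge}]
In either order, the product of $\SF_{123}$ and $\SF_{145}$ acts by
\begin{equation}\label{Phi}
 b_1\mapsto b_1\,(b_2b_4)(b_3b_5)^{-1},\qquad
 b_2\leftrightarrow b_3\,,\qquad b_4\leftrightarrow b_5\,,\qquad
 b_6\mapsto b_6\,.
\end{equation}
So they commute, and $\Phi^2=1$. By (\ref{yz}), the left side of
(\ref{m1}) equals
\[
 \Phi\,\dil{\lambda y}{Q}\dil{\hat\lambda\hat y}{\hat Q}
 \dil{\lambda\mu\,x_{145}}{Q}
 \dil{\hat\lambda\hat\mu\,\hat x_{145}}{\hat Q}\,.
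\]
For any triple $\hat p$, rule (\ref{rule}) gives
$x_{145}\,\hat y=q^{-\hat\alpha\beta-\delta\hat\beta}\,\hat y\,x_{145}$.
By (\ref{adm}), the two middle series therefore commute. The same
formula for two equal triples reads $x_{145}\,y=Q\,y\,x_{145}$, and
likewise $\hat x_{145}\,\hat y=\hat Q\,\hat y\,\hat x_{145}$. Now
Lemma~\ref{add} yields (\ref{m1}). Interchanging the labels $(2,3)$ with
$(4,5)$ in this computation, we obtain~(\ref{m2}).
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{move}]
We have $\Phi\,\SF_{246}=\SF_{356}\,\Phi$. On $b_2,\dots,b_6$ this holds
because (\ref{Phi}) is there just the relabelling that turns $246$ into
$356$. On $b_1$ it holds because $\SF_{356}$ fixes $b_3b_5$, and hence
$\Phi[b_1]$. Further, $\Phi[a_2]=a_1a_3$, $\Phi[a_4]=a_1a_5$, and
$\Phi[a_6]=a_6$. Hence $\Phi[x_{246}]=x_{356}$, and similarly for
$\hat x$. Thus conjugation by the involution $\Phi$ exchanges
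$\SR_{246}$ with $\SR_{356}$, which proves~(\ref{k1}).

By (\ref{x}) and (\ref{yz}), we can write
$U=b_1^\beta a_1^\alpha\,U'\,(b_3b_5)^{-\beta}$ and
$V=b_1^\beta a_1^\alpha\,V'\,(b_3b_5)^{-\beta}$, where
\[
 U'=a_2^{-\alpha}b_4^\beta\cdot a_3^\delta
   +\mu\,a_4^{-\alpha}\cdot b_3^\beta a_5^\delta\,,\qquad
 V'=a_2^{-\alpha}\cdot a_3^\delta b_5^\beta
   +\nu\,b_2^\beta a_4^{-\alpha}\cdot a_5^\delta\,.
\]
The outer factors commute with $\SK$: it does not involve the label $1$,
and it commutes with $b_3b_5$ by (\ref{e0}). In each term of $U'$ and
$V'$, the part before the dot commutes with $\SR_{356}$ and the part
after it commutes with $\SR_{246}$. Now (\ref{e1}) and (\ref{e0}) give
\[
 U'\,\SR_{246}(\bnu)=\SR_{246}(\bnu)\,
 \Bigl(\bigl(a_2^{-\alpha}b_6^\beta
   +\nu\,b_2^\beta a_4^{-\alpha}a_6^\delta\bigr)\,a_3^\delta
   +\mu\,(a_2a_6)^{-\alpha}\,b_3^\beta a_5^\delta\Bigr),
\]
while (\ref{e2}) and (\ref{e0}) give
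\[
 \SR_{356}(\bmu)\,V'=
 \Bigl(a_2^{-\alpha}\,\bigl(a_3^\delta b_6^\beta
   +\mu\,b_3^\beta a_5^\delta a_6^{-\alpha}\bigr)
   +\nu\,b_2^\beta a_4^{-\alpha}\,(a_3a_6)^\delta\Bigr)\,\SR_{356}(\bmu)\,.
\]
The two large brackets consist of the same three terms. Hence
$U'\,\SK=\SK\,V'$, and so $U\,\SK=\SK\,V$. The hatted relation follows by
interchanging $p$ and~$\hat p$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
We first check that (\ref{chain}) can be evaluated at numbers. Expand
its left side and bring the involutions to the left. A term is labelled
by the powers $(n_j,\hat n_j)$ of $x,\hat x$ taken from the $j$-th
factor. The exponent of $(a_1,b_1)$ in it is
$(n_1+n_2)(\alpha,\beta)+(\hat n_1+\hat n_2)(\hat\alpha,\hat\beta)$, and
the two vectors here are independent by (\ref{ind}). So a given basis
element leaves finitely many choices for the first two pairs. Once they
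are chosen, the exponent of $(a_2,b_2)$ determines the third pair, and
then that of $(a_3,b_3)$ determines the fourth. The same reasoning
applies to the right side, rewritten by means of~(\ref{k1}).

Next, raising $b_1^\beta a_1^\alpha$ and $a_3^\delta b_3^{-\beta}$ to the
$m$-th power, we see that $x(mp)=Q^{m(m-1)/2}\,x(p)^m$. The number
attached to $mp$ is $Q^{m^2}$. Hence
\[
 g_\lambda(x)=\dil{\lambda^k\,x(mp)}{Q^{m^2}},\qquad
 f_\lambda(\hat x)=\dil{\lambda^l\,x(\hat m\hat p)}{\hat Q^{\hat m^2}}.
\]
The pair $(mp,\hat m\hat p)$ is admissible together with $(p,\hat p)$.
Thus (ii) is equation (\ref{chain}) for this pair, at
$\bl=(\lambda^k,\lambda^l)$, $\bmu=(\mu^k,\mu^l)$, $\bnu=(\nu^k,\nu^l)$.
For (i), take $\hat p=(-\delta,\beta,-\alpha)$ and set the second
components of $\bl,\bmu,\bnu$ to zero.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{conv}]
As in the proof of \cite[Lemma~1]{BV2}, we extract the lowest
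non-trivial terms. Let $m\geq1$ be minimal such that the coefficient
$c(\lambda)$ of $t^m$ in $g_\lambda$ is not identically zero. The proof
of (\ref{k1}) and the finiteness argument above are valid for arbitrary
series. So we can cancel $\Phi$ in (\ref{TE}) and keep the terms in which
$(a_1,b_1)$ has the exponent $m(\alpha,\beta)$. With
$\SK=R_{246}(\nu)R_{356}(\mu)$, this leaves
\[
 \bigl(c(\lambda)\,y^m+c(\lambda\mu)\,x_{145}^m\bigr)\,\SK
 =\SK\,\bigl(c(\lambda)\,x_{123}^m+c(\lambda\nu)\,z^m\bigr)\,.
\]
Put $\SX=x_{123}$ and $\SY=x_{356}$, so that $\SY\SX=Q\,\SX\SY$. Bring
$\SF_{246}\SF_{356}$ to the left and cancel it. By (\ref{F}), this
replaces $y$ by $\SX$ and $x_{145}$ by $\SX\SY$. Now keep the terms in
which $(a_2,b_2)$ has the exponent $(-m\alpha,0)$. By (\ref{ind}), this
removes $z^m$ and all non-constant terms of $g_\nu$ and $f_\nu$. The
exponent of $(a_3,b_3)$ then singles out the terms free of
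$\hat x_{356}$, and we get
\[
 \bigl(c(\lambda)\,\SX^m+c(\lambda\mu)\,(\SX\SY)^m\bigr)\,g_\mu(\SY)
 =c(\lambda)\,g_\mu(\SY)\,\SX^m,
\]
that is,
\[
 \bigl(c(\lambda)+Q^{\frac{m(m-1)}{2}}c(\lambda\mu)\,t^m\bigr)\,g_\mu(t)
 =c(\lambda)\,g_\mu(Q^mt)\,.
\]
The coefficient of $t^m$ shows that the non-zero function
$\chi=Q^{-m(m-1)/2}(Q^{m^2}-1)\,c$ is multiplicative. It is therefore a
character, and $c(\lambda\mu)/c(\lambda)=\chi(\mu)$. The resulting
equation for $g_\mu$ has a unique solution with constant term $1$, and by
(\ref{fun}) this is the stated series. The claim for $f_\lambda$ follows
by symmetry.
\end{proof}

\end{document}
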